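\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\semi}{{\rtimes}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\kk}{{\mathfrak k}}

\title{Virtual specialness and residual finiteness of generalized
  Bestvina-Brady groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Leary and Vankov made three conjectures about the generalized
  Bestvina-Brady groups $G_L^M(S)$, predicting when they are virtually
  torsion-free, when they are residually finite, and that certain
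  cyclic extensions of them are virtually special.  We prove all
  three.  We also treat infinite coverings $M\rightarrow L$: for
  periodic $S\neq\zz$, the group $G_L^M(S)$ virtually embeds in a
  right-angled Artin group if and only if the group of deck
  transformations does.  These results follow from a theorem about
  branched coverings of arbitrary compact special cube complexes.
\end{abstract}

\section{Introduction}

Bestvina and Brady attached to each finite flag complex $L$ a subgroup
$BB_L$ of the right-angled Artin group $A_L$, and so obtained the
first groups of type $FP$ that are not finitely presented~\cite{bb}.
Leary used branched coverings to enlarge this to an uncountable
family~\cite{ufp}.  The groups $BB_L$ inherit torsion-freeness,
residual finiteness and linearity from $A_L$.  Leary and Vankov asked
how much of this survives the branching, and they made three
conjectures~\cite{lv}.  In this article we prove them.

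The group $G_L^M(S)$ depends on a finite connected flag complex $L$, a
connected regular covering $M\rightarrow L$ with deck group
$\pi(M,L)$, and a set $S\subseteq\zz$.  If $S=\zz$ or if $\pi(M,L)$ is
trivial then it is just $BB_L$.  In all other cases it contains copies
of $\pi(M,L)$, and both parameters matter.  We call $S$
\emph{periodic} if $S+n=S$ for some $n>0$, and \emph{closed} if it is
closed in the profinite topology on $\zz$.

\begin{theorem}\label{thm:properties}
  Suppose that $S\neq\zz$ and that $\pi(M,L)$ is non-trivial.
  \begin{enumerate}
  \item $G_L^M(S)$ is virtually torsion-free if and only if either
    $\pi(M,L)$ is torsion-free, or $\pi(M,L)$ is virtually
    torsion-free and $S$ is periodic.
  \item $G_L^M(S)$ is residually finite if and only if $\pi(M,L)$ is
    residually finite and $S$ is closed.
  \end{enumerate}
\end{theorem}

The necessity of these conditions is~\cite[thm.~1.2]{lv}, and their
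sufficiency is the content of Conjectures 1.3 and~1.4 of~\cite{lv}.

The group $G_L^M(S)$ acts on a CAT(0) cube complex $X_L^M(S)$.  When
$S+n=S$, this action extends to a cocompact action of a group
$G_L^M(S)\semi n\zz$.  Our second result is Conjecture~1.8
of~\cite{lv}.

\begin{theorem}\label{thm:special}
  If $\pi(M,L)$ is finite and $S+n=S$ for some $n>0$, then
  $G_L^M(S)\semi n\zz$ has a finite-index subgroup that acts freely on
  $X_L^M(S)$ with compact special quotient.
\end{theorem}

Leary and Vankov obtained these conclusions for finite coverings
pulled back from sufficiently subdivided graphs, and for regular
$p$-fold coverings with $S=p\zz$ and $p$ prime
\cite[thm.~1.6, prop.~8.1]{lv}.  They also showed that virtual
torsion-freeness implies virtual specialness once $L$ has been
subdivided~\cite[thm.~1.10]{lv}.  Some families had been treated
earlier by Vankov~\cite{vv}, who returns to the conjectures in the
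recent preprint~\cite{vvnew}.  We have seen only extracts from that
preprint, and we claim no priority for any cases or consequences that
it may contain.  The theorems above need no hypothesis on the topology
or the triangulation of $L$.  In particular they cover the projective
plane, which was put forward in~\cite{lv} as a test case.

When $\pi(M,L)$ is infinite and $S\neq\zz$ the action on $X_L^M(S)$ is
not proper, and the third conjecture says nothing.  Nevertheless its
main algebraic consequence extends to this case.  We say that a group
\emph{virtually embeds} in another if some finite-index subgroup of it
does.  Right-angled Artin groups are always finitely generated here,
so any group that virtually embeds in one is linear over~$\zz$.

\begin{theorem}\label{thm:linear}
  Suppose that $S\neq\zz$ and that $\pi(M,L)$ is non-trivial.
  \begin{enumerate}
  \item If $S+n=S$ for some $n>0$, then each of $G_L^M(S)$ and
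    $G_L^M(S)\semi n\zz$ virtually embeds in a right-angled Artin
    group if and only if $\pi(M,L)$ does.
  \item If $S$ is not periodic and $G_L^M(S)$ is linear in
    characteristic zero, then $S$ is the union of a periodic set and a
    finite set, and $\pi(M,L)$ is residually torsion-free nilpotent.
  \end{enumerate}
\end{theorem}

Thus the existence of a virtual embedding is decided for every $S$
whenever $\pi(M,L)$ contains torsion or is perfect.  For example, if
$\pi(M,L)$ is finite and non-trivial then $G_L^M(S)$ is linear
over~$\zz$ if and only if $S$ is periodic.  Our description of
linearity is not complete, however.  We do not know whether $G_L^M(S)$
is linear whenever $S$ is periodic and $\pi(M,L)$ is linear.  Nor do
we decide the cases that part~(2) leaves over.  Some of those are
linear: $G_L^M(\{0\})$ is free if $L$ is a graph and $M$ is its
universal cover.

All of the positive results come from one theorem, in which the
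Salvetti complex is replaced by any compact special cube complex.  An
action on a cube complex is \emph{free away from the vertices} if no
non-identity element fixes a point that is not a vertex.

\begin{theorem}\label{thm:general}
  Let $\Gamma$ act on a CAT(0) cube complex $X$, freely away from the
  vertices.  Suppose that $X/\Gamma$ is a compact non-positively
  curved cube complex that is virtually special.
  \begin{enumerate}
  \item If every vertex stabilizer is virtually torsion-free
    (resp.~residually finite), then so is $\Gamma$.
  \item If every vertex stabilizer is finite, then $\Gamma$ has a
    finite-index subgroup that acts freely on $X$ with special
    quotient.
  \item If every vertex stabilizer virtually embeds in a right-angled
    Artin group, then so does $\Gamma$.
  \end{enumerate}
\end{theorem}

The closest result that we know is due to Groves and Manning: a
hyperbolic group acting cocompactly on a CAT(0) cube complex with
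quasiconvex, virtually compact special cell stabilizers is virtually
compact special~\cite[thm.~D]{gm}.  Theorem~\ref{thm:general} asks
more of the action, but it assumes no form of hyperbolicity.

The proofs rest on the observation that hyperplanes miss the vertices,
and so are unaffected by the branching.  Their stabilizers therefore
inject into the fundamental group of $X/\Gamma$, where they are
virtual retracts.  This allows us to build finite quotients of
$\Gamma$ by cutting along one hyperplane at a time.  For part~(3) we
need further walls, to detect the elements of the vertex stabilizers.
We start with walls for these stabilizers, and close them up in a
finite cover by running them alongside the hyperplanes of $X$.

Section~\ref{sec:back} contains background material.  Parts (1)
and~(2) of Theorem~\ref{thm:general} are proved in Sections
\ref{sec:quot} and~\ref{sec:special}, and part~(3) occupies Sections
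\ref{sec:thick} and~\ref{sec:embed}.  The other three theorems are
proved in Sections \ref{sec:periodic} and~\ref{sec:nonper}.  In
Section~\ref{sec:apps} we apply them to groups of type $FP$.

\section{Background}\label{sec:back}

We write $\cN(H)$ for the carrier of a hyperplane $H$ in a CAT(0) cube
complex.  It is a convex subcomplex isomorphic to $H\times[0,1]$.  For
special cube complexes we refer to~\cite{hw}.  A non-positively curved
cube complex is \emph{directly special} if its hyperplanes are
2-sided, no edge is a loop, distinct edges at a vertex are dual to
distinct hyperplanes, and two edges at a vertex form a corner of a
square whenever their hyperplanes cross.  This property passes to
covers, and every compact virtually special complex has a directly
special finite cover; see~\cite[prop.~3.10]{hw}
and~\cite[section~2.1]{shep}.

A subset of a group is \emph{separable} if it is closed in the
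profinite topology.  A subgroup $D\leq A$ is a \emph{virtual retract}
if it is a retract of a finite-index subgroup of $A$.  In this case
every finite-index subgroup $D'\leq D$ contains $D\cap B$ for some
finite-index normal subgroup $B$ of $A$: take the normal core of the
inverse image of $D'$ under the retraction.  A virtual retract of a
residually finite group is separable.

For a compact non-positively curved cube complex $Y$, a subgroup of
$\pi_1(Y)$ is \emph{convex} if it acts cocompactly on a convex
subcomplex of the universal cover.  We will use the following results
about such a complex $Y$.
\begin{itemize}
\item[(S1)] If $Y$ is directly special, then each convex subgroup is a
  virtual retract of $\pi_1(Y)$~\cite[section~6]{hw}.
\item[(S2)] If $Y$ is virtually special, then the product of any two
  convex subgroups is separable in $\pi_1(Y)$~\cite[thm.~A.1]{reyes};
  see also~\cite{shep}.
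\item[(S3)] If the stabilizer in $\pi_1(Y)$ of each hyperplane of the
  universal cover is separable, and so is the product of the
  stabilizers of any two crossing hyperplanes, then $Y$ is virtually
  special~\cite[thm.~9.19]{hw}.
\end{itemize}
We will also use Armstrong's theorem~\cite{arm}: the quotient of a
simply connected complex by a group of automorphisms is simply
connected if the group is generated by elements that have fixed points.

A finitely generated right-angled Coxeter group $W$ virtually embeds
in a right-angled Artin group~\cite{hwcox}.  Its Cayley graph is the
1-skeleton of a CAT(0) cube complex, the Davis complex.  A word in the
generators is reduced (that is, geodesic) if and only if it has no
subword $tvt$ in which every letter of $v$ commutes with the
generator~$t$.

Finally we recall the facts that we need about $G_L^M(S)$, for which
see~\cite[sections 2 and~3]{lv}.  Put $\pi=\pi(M,L)$.  The group
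$A_M\semi\pi$ acts on the universal cover $X_M$ of the Salvetti
complex of $M$, and the quotient is the Salvetti complex of $L$.  The
vertices of $X_M$ have integer heights, and the subgroup preserving
heights is $BB_M\semi\pi$.  Let $N(S)$ be the subgroup generated by
the stabilizers of vertices with height in $S$.  Then
\[G_L^M(S)=(BB_M\semi\pi)/N(S),\qquad X_L^M(S)=X_M/N(S).\]
If $S+n=S$, then $G_L^M(S)\semi n\zz$ denotes the quotient by $N(S)$
of the group of elements of $A_M\semi\pi$ that shift heights by
multiples of $n$.
\begin{itemize}
\item[(G1)] The complex $X_L^M(S)$ is CAT(0).  The actions of
  $G_L^M(S)$ and $G_L^M(S)\semi n\zz$ are free away from the vertices.
  A vertex stabilizer is trivial if the vertex has height in $S$, and
  is isomorphic to $\pi$ otherwise.
\item[(G2)] For $S\subseteq T$, the natural map
  $X_L^M(S)\rightarrow X_L^M(T)$ is equivariant for
  $G_L^M(S)\rightarrow G_L^M(T)$.  It is a local isometry except at
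  vertices with height in $T-S$.
\item[(G3)] Translating $S$ does not change the isomorphism type of
  $G_L^M(S)$.  If $0\in S$, the group is generated by the directed
  edges of $L$.  For an edge loop $\gamma=(a_1,\ldots,a_l)$, the
  element $\gamma[k]=a_1^k\cdots a_l^k$ is then trivial if and only if
  $k\in S$ or $\gamma$ lifts to a loop in $M$.
\end{itemize}

\section{Finite quotients}\label{sec:quot}

Until the end of Section~\ref{sec:embed}, $\Gamma$ and $X$ are as in
Theorem~\ref{thm:general}, and $Y=X/\Gamma$.  Let $K$ be the normal
subgroup generated by the vertex stabilizers.  Then $X/K$ is simply
connected and $A=\Gamma/K$ acts freely on it.  So $X/K$ is the
universal cover $\widetilde Y$ of $Y$, and $A=\pi_1(Y)$.  Denote the
quotient maps by
\[f:X\rightarrow\widetilde Y,\qquad \phi:\Gamma\rightarrow A.\]
A finite cover of $Y$ corresponds to a finite-index subgroup of
$\Gamma$ with the same vertex stabilizers.  We may therefore assume,
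and we do, that $Y$ is directly special.

For a set $\cJ$ of hyperplanes of $Y$, let $Y_\cJ$ be the subcomplex
consisting of all vertices and all cubes whose edges are dual to
members of $\cJ$.  Its links are full subcomplexes of the links of
$Y$, so it is locally convex.  We write $\Gamma_Z$ for the stabilizer
of a subset $Z\subseteq X$.

\begin{lemma}\label{lem:hyp}
  Let $H$ be a hyperplane of $X$.
  \begin{enumerate}
  \item The map $f$ takes $\cN(H)$ isomorphically to the carrier of a
    hyperplane $f(H)$ of $\widetilde Y$, and $\phi$ is injective on
    $\Gamma_H$.
  \item If $D\leq\Gamma_H$ acts cocompactly on a convex subcomplex of
    $\cN(H)$, then $\phi(D)$ is convex.  This applies to every
    finite-index subgroup of $\Gamma_H$.
  \item If $H'$ crosses $H$, and $h\in\Gamma_H$ is such that $\phi(h)$
    stabilizes $f(H')$, then $h$ stabilizes $H'$.
  \end{enumerate}
\end{lemma}

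\begin{proof}
  Away from the vertices $f$ is a covering map, so $H$ covers a
  hyperplane of $\widetilde Y$.  That hyperplane is simply connected,
  so $H\rightarrow f(H)$ is an isomorphism, and hence so is the map of
  carriers.  An element of $K\cap\Gamma_H$ must then fix $H$
  pointwise, and so it is trivial.  This proves~(1).  Part~(2)
  follows, since carriers are convex and $X$ has finitely many orbits
  of midcubes.

  For (3), the intersection $H\cap H'$ is a hyperplane of the cube
  complex $H$.  The isomorphism $H\rightarrow f(H)$ carries it to the
  hyperplane $f(H)\cap f(H')$ of $f(H)$, which $\phi(h)$ preserves.
  Thus $h$ preserves $H\cap H'$, and therefore $H'$.
\end{proof}

The next lemma is an instance of Baumslag's method of compatible
quotients~\cite{baum}.  It is close to the theorem of Boler and Evans
on amalgams over retracts~\cite{be}.

\begin{lemma}\label{lem:gog}
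  Let $\Delta$ be the fundamental group of a finite graph of groups,
  and suppose that a homomorphism $\phi:\Delta\rightarrow A$ maps each
  edge group injectively onto a virtual retract of $A$.
  \begin{enumerate}
  \item Each finite-index subgroup of a vertex group $V$ contains
    $V\cap\Delta'$ for some finite-index subgroup $\Delta'\leq\Delta$.
  \item If the vertex groups are residually finite, then so is
    $\Delta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that a finite-index normal subgroup $N_V$ is given in each
  vertex group $V$.  There are finitely many edge groups, and their
  images are virtual retracts.  Hence there is a finite-index normal
  subgroup $B\leq A$ such that $D\cap\phi^{-1}(B)\leq N_V$ for each
  inclusion $D\leq V$ of an edge group in a vertex group.  Put
  $N'_V=N_V\cap\phi^{-1}(B)$.  Then $N'_V\cap D=D\cap\phi^{-1}(B)$,
  and this subgroup of $D$ is the same at the two ends of the edge.
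  So the groups $V/N'_V$ are the vertex groups of a graph of finite
  groups, whose fundamental group $\overline\Delta$ is a quotient of
  $\Delta$.  Being virtually free, $\overline\Delta$ is residually
  finite, and it has a finite quotient into which each $V/N'_V$
  injects.  This proves~(1).

  For (2), note that $\phi$ makes each edge group $D\leq V$ a virtual
  retract of $V$, so $D$ is separable in $V$.  Write a given element
  $g\neq1$ of $\Delta$ in reduced form.  Choose the $N_V$ so that each
  non-trivial syllable lies outside $N_V$, and each syllable that lies
  outside an incident edge group $D$ also lies outside $DN_V$.  The
  expression then remains reduced in $\overline\Delta$.  Hence $g$
  survives in $\overline\Delta$, and so in a finite quotient.
\end{proof}

\begin{proposition}\label{prop:rf}
  For each vertex $x$ of $X$, every finite-index subgroup of
  $\Gamma_x$ contains $\Gamma_x\cap\Gamma'$ for some finite-index
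  normal subgroup $\Gamma'\leq\Gamma$.  If all vertex stabilizers are
  residually finite, then so is $\Gamma$.
\end{proposition}

\begin{proof}
  Call a component of the inverse image of $Y_\cJ$ in $X$ a
  \emph{$\cJ$-piece}.  Each piece $Z$ is convex, $\Gamma_Z$ acts
  cocompactly on it, and $\Gamma_Z$ contains $\Gamma_x$ for each
  vertex $x\in Z$.  We prove both claims with $(\Gamma_Z,Z)$ in place
  of $(\Gamma,X)$, by induction on $|\cJ|$.  For $\cJ=\emptyset$ the
  pieces are vertices, and for the set of all hyperplanes the only
  piece is $X$.

  Let $Z$ be a $\cJ$-piece, and choose $J\in\cJ$.  The hyperplanes of
  $X$ that lie over $J$ are pairwise disjoint, so those that meet $Z$
  have a dual tree.  The group $\Gamma_Z$ acts on this tree with
  finite quotient, and without inversions because $J$ is 2-sided.  The
  vertex stabilizers for the tree are the stabilizers of the
  $(\cJ-\{J\})$-pieces in $Z$.  An edge stabilizer has the form
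  $\Gamma_Z\cap\Gamma_H$, and acts cocompactly on the convex
  subcomplex $Z\cap\cN(H)$.  By Lemma~\ref{lem:hyp} and (S1), $\phi$
  maps it injectively onto a virtual retract of $A$.
  Lemma~\ref{lem:gog} now gives the inductive step.
\end{proof}

\begin{proof} (Theorem~\ref{thm:general}(1))
  Residual finiteness is part of Proposition~\ref{prop:rf}.  Suppose
  that the vertex stabilizers are virtually torsion-free.  Since there
  are finitely many orbits of vertices, the proposition gives a
  finite-index normal subgroup $\Gamma'$ whose vertex stabilizers are
  torsion-free.  A non-trivial element of finite order fixes a point
  of the CAT(0) space $X$, necessarily a vertex.  So $\Gamma'$ is
  torsion-free.
\end{proof}

\section{Special quotients}\label{sec:special}

\begin{lemma}\label{lem:double}
  Suppose that $\Gamma$ is residually finite.  Each finite-index
  subgroup of a hyperplane stabilizer is separable in $\Gamma$.  If
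  the hyperplanes $H$ and $H'$ cross, and $D\leq\Gamma_H$ and
  $D'\leq\Gamma_{H'}$ have finite index, then $DD'$ is separable in
  $\Gamma$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:hyp} and (S1), a finite-index subgroup of a
  hyperplane stabilizer is a virtual retract of $\Gamma$.  This gives
  the first claim.

  Now let $g\notin DD'$.  We must show that $g$ is not in the closure
  of $DD'$.  If $\phi(g)\notin\phi(D)\phi(D')$, this follows from
  (S2).  Otherwise we may multiply $g$ on the left by an element of
  $D$ and on the right by an element of $D'$, and so assume that
  $\phi(g)=1$.  Since $g\neq1$ and $\phi$ is injective on
  $\Gamma_{H'}$, we have $g\notin\Gamma_{H'}$.  Choose a finite-index
  normal subgroup $N\leq\Gamma$ with $g\notin N\Gamma_{H'}$.

  The set $DD'$ is a finite union of sets $E_t=t(D\cap N)D'$ with
  $t\in D$, so it suffices to treat each of these.  By (S2), the set
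  $\phi(E_t)$ is closed in $A$.  If it does not contain~$1$, then its
  inverse image is a closed set containing $E_t$ but not $g$.  If it
  does contain~$1$, then we may change $t$ within its coset of
  $D\cap N$ to arrange that $\phi(t)\in\phi(D')$.  By
  Lemma~\ref{lem:hyp}(3) we have $t\in\Gamma_{H'}$.  Hence $E_t$ is
  contained in the closed set $N\Gamma_{H'}$, which does not
  contain~$g$.
\end{proof}

\begin{proof} (Theorem~\ref{thm:general}(2))
  By part~(1), $\Gamma$ is residually finite and has a torsion-free
  subgroup $\Gamma_0$ of finite index.  This subgroup acts freely on
  $X$, and $X/\Gamma_0$ is compact.  Lemma~\ref{lem:double} verifies
  the hypotheses of (S3) for $X/\Gamma_0$.
\end{proof}

The following consequence will allow us to shrink the vertex
stabilizers without losing the hypotheses of
Theorem~\ref{thm:general}.

\begin{corollary}\label{cor:pass}
  Whatever the vertex stabilizers, if $\Gamma'\leq\Gamma$ is normal
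  and of finite index then $X/\Gamma'$ is compact, non-positively
  curved and virtually special.
\end{corollary}

\begin{proof}
  Let $K'$ be generated by the vertex stabilizers of $\Gamma'$.  It is
  normal in $\Gamma$, and $X/K'$ is simply connected.  The links of
  $X/K'$ cover those of $Y$, so they are flag and $X/K'$ is CAT(0).
  The group $\Gamma/K'$ acts on $X/K'$ freely away from the vertices,
  with finite vertex stabilizers and with quotient $Y$.  Its
  finite-index subgroup $\Gamma'/K'$ acts freely, with quotient
  $X/\Gamma'$.  Now apply Theorem~\ref{thm:general}(2) to $\Gamma/K'$.
\end{proof}

\section{Thick hyperplanes}\label{sec:thick}

The walls that we will attach to a vertex stabilizer may be forced to
cross whenever they pass close to one another.  Here we show that
declaring nearby hyperplanes to commute loses no information, provided
that we work in a deep enough subgroup.

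Let $P$ be a non-trivial right-angled Artin group, and let $C$ be the
universal cover of its Salvetti complex.  Distances are measured in
the 1-skeleton of $C$, and the distance to a hyperplane means the
distance to its carrier.  Fix $R\geq1$.  For a finite-index normal
subgroup $P_0\leq P$, let $\Lambda$ be the finite set of $P_0$-orbits
of hyperplanes.  Let $W_0$ be the right-angled Coxeter group on
$\Lambda$ in which two generators commute exactly when they have
members at distance at most $R$.  An edge path in $C$ spells a word in
$\Lambda$.  The element of $W_0$ that it represents depends only on
the ends of the path, since crossing hyperplanes give commuting
generators.

\begin{lemma}\label{lem:thick}
  The subgroup $P_0$ can be chosen with the following properties.
  \begin{enumerate}
  \item Distinct hyperplanes in one $P_0$-orbit are more than $R$
    apart.
  \item Every geodesic edge path in $C$ spells a reduced word.
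  \item For each vertex $a$ and each $h\neq1$ in $P_0$, some
    hyperplane separating $a$ from $ha$ lies in an orbit that has no
    member within $R$ of $a$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $R_1=(R+1)\dim C$.  Suppose that a vertex $b$ is at distance
  greater than $R_1$ from a convex subcomplex $Z$.  By Dilworth's
  theorem, the hyperplanes separating $b$ from $Z$ include $R+2$
  pairwise disjoint ones.  The furthest of these is more than $R$
  from $Z$.  We will use this in the following form: if every
  hyperplane separating $b$ from $Z$ is within $R$ of $Z$, then $b$ is
  within $R_1$ of $Z$.

  Choose $P_0$ so that each of its non-trivial elements moves every
  vertex by more than $R_1$, and so that the following hold for all
  hyperplanes $\hh,\kk$ at distance at most $2R_1$:
  \begin{itemize}
  \item[(a)] if $\kk\in P_0\hh$, then $\kk=\hh$;
  \item[(b)] if some member of $P_0\kk$ is within $R$ of $\hh$, then
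    so is $\kk$.
  \end{itemize}
  To see that this is possible, note that there are finitely many
  $P$-orbits of such pairs $(\hh,\kk)$.  The set of $g\in P$ with
  $g\hh=\kk$ is empty or a coset of the stabilizer $P_\hh$.  The set
  of $g$ for which $g\kk$ is within $R$ of $\hh$ is a finite union of
  double cosets $P_\hh g_iP_\kk$.  By (S2) all of these sets are
  separable, so we may choose $P_0$ to miss those that do not
  contain~$1$.

  Part~(1) follows from (a).  If (2) fails, then some geodesic crosses
  hyperplanes $\hh_1,\ldots,\hh_m$ in turn, where $m>1$, the
  hyperplane $\hh_m$ lies in $P_0\hh_1$, and each orbit $P_0\hh_l$ has
  a member within $R$ of $\hh_1$.  We show by induction that each
  $\hh_l$ is itself within $R$ of $\hh_1$.  For $l\geq2$, the initial
  vertex of the $l$th edge can be separated from $\cN(\hh_1)$ only by
  $\hh_2,\ldots,\hh_{l-1}$.  It is therefore within $R_1$ of $\hh_1$,
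  and (b) applies to $(\hh_1,\hh_l)$.  Now (a) gives $\hh_m=\hh_1$,
  which is impossible for a geodesic.

  For (3), take a geodesic from $a$ to $ha$.  Its length exceeds
  $R_1$, so it crosses a hyperplane that is more than $R$ from $a$.
  Let $\hh$ be the first such hyperplane.  The vertex preceding this
  crossing is within $R_1$ of $a$.  Any member of $P_0\hh$ within $R$
  of $a$ would thus be within $2R_1$ of $\hh$, and so equal to $\hh$
  by (a).  Hence there is no such member.
\end{proof}

\section{An embedding in a Coxeter group}\label{sec:embed}

In this section we prove Theorem~\ref{thm:general}(3), by embedding a
finite-index subgroup of $\Gamma$ in a right-angled Coxeter group.  As
in~\cite{hw}, the embedding records the walls that a path crosses.
The idea of extending walls from vertex groups and closing them up is
in the spirit of the work of Hsu and Wise~\cite{hsuwise}.

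We may assume that $X$ has an edge.  Let $E_y$ be the set of directed
edges starting at a vertex $y$, and write $\overline e$ for the
reverse of $e$.  For $e,e'\in E_y$, write $e\sim e'$ if they are equal
or form a corner of a square.

By Proposition~\ref{prop:rf} and Corollary~\ref{cor:pass}, we may pass
to a finite-index subgroup and assume that every vertex stabilizer
embeds in a right-angled Artin group.  Taking a direct product, we may
use the same group $P$ for all of them.  For one vertex $y$ in each
orbit, fix an embedding $\Gamma_y\rightarrow P$, so that $\Gamma_y$
acts freely on the complex $C$ of Section~\ref{sec:thick}.  Since
$\Gamma_y$ acts freely on $E_y$, we may also fix an equivariant map
$p:E_y\rightarrow C^0$.  Transport these choices to the other vertices
using elements of $\Gamma$.  There are finitely many orbits of
squares, so there is $r\geq1$ such that $p(e)$ is within $r$ of
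$p(e')$ whenever $e\sim e'$.

Put $R=5r$, and take $P_0$, $\Lambda$ and $W_0$ from
Lemma~\ref{lem:thick}.  Passing to a finite-index subgroup once more,
we may assume that each $\Gamma_y$ maps into $P_0$ and that
$Y=X/\Gamma$ is directly special.  Keep the choices made at one vertex
in each orbit of this new group $\Gamma$, and transport them afresh.
The constant $r$ is unaffected, and $p$ is now invariant modulo $P_0$:
for each $g\in\Gamma$ and each vertex $y$, there is $q\in P_0$ with
$p(ge)=qp(e)$ for all $e\in E_y$.

Let $s=(x,\lambda)$ be an element of $Y^0\times\Lambda$.  Say that a
corner $\{e,e'\}$ at a vertex $y$ over $x$ is \emph{cut by $s$} if
some member of $\lambda$ separates $p(e)$ from $p(e')$.  By
Lemma~\ref{lem:thick}(1), at most one member can do so.  The notion is
$\Gamma$-invariant, so it makes sense for corners in $Y$ and in its
covers.  Let $\cT_s$ be the set of hyperplanes of $Y$ dual to the
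sides of corners cut by $s$.  Let $\cU_s$ be the set of hyperplanes
that equal or cross a member of $\cT_s$.  For an edge $e$ of $X$, let
$J(e)$ be the hyperplane of $Y$ dual to its image.  We claim that for
$y$ over $x$ and $e\in E_y$,
\begin{equation}\label{eq:near}
  J(e)\in\cU_s\quad\Longrightarrow\quad
  \hbox{$p(e)$ is within $2r$ of a unique member of $\lambda$.}
\end{equation}
Indeed, because $Y$ is directly special, we have $e\sim e'$ for some
side $e'\in E_y$ of a corner cut by $s$, and $p(e')$ is within $r$ of
a member of $\lambda$.  Uniqueness follows from
Lemma~\ref{lem:thick}(1).

The next lemma closes up the walls.

\begin{lemma}\label{lem:close}
  There is a finite cover $Y_1\rightarrow Y$ carrying, for each
  $s\in Y^0\times\Lambda$, a 1-cochain $c_s$ with values in $\ff_2$
  such that:
  \begin{enumerate}
  \item $c_s$ vanishes except over edges dual to members of $\cT_s$;
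  \item the sum of $c_s$ around any square is congruent modulo~2 to
    the number of corners of the square that are cut by $s$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix $s=(x,\lambda)$ and drop it from the notation.  Let $z$ be the
  2-cochain on $Y$ that counts cut corners modulo~2.  Label the two
  sides of each hyperplane of $C$ by $0$ and~$1$ in a $P$-invariant
  way.  Define a 1-cochain $\sigma$ on $Y_\cU$ as follows.  It
  vanishes on edges not incident with $x$.  For an edge incident with
  $x$, choose a lift $e\in E_y$ with $y$ over $x$.  The value of
  $\sigma$ records the side on which $p(e)$ lies of the hyperplane
  given by~\eqref{eq:near}.

  If two such lifts form a corner, then their two hyperplanes are
  within $5r=R$ of each other and so coincide.  No other member of
  $\lambda$ is close enough to cut the corner.  Thus the corner is cut
  if and only if $\sigma$ differs on its two sides.  Since no edge of
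  $Y$ is a loop, it follows that $\delta\sigma=z$ on $Y_\cU$.

  The squares of $Y_{\cU-\cT}$ have no cut corners, so $\sigma$
  restricts to a cocycle on this subcomplex.  It has finitely many
  components, and by (S1) their fundamental groups are virtual
  retracts of $\pi_1(Y)$.  Hence there is a finite regular cover $Y_1$
  such that $\sigma$ pulls back to a coboundary $\delta b$ on the
  inverse image of $Y_{\cU-\cT}$.  Here $b$ is a function on all the
  vertices of $Y_1$.  We may use the same cover for every $s$.

  Define $c=\sigma+\delta b$ over $Y_\cU$, and $c=0$ on the remaining
  edges.  Then (1) holds, and (2) holds for the squares over $Y_\cU$.
  Any other square has no side over an edge dual to a member of $\cT$.
  So $c$ vanishes on its boundary and it has no cut corner.
\end{proof}

Let $\Gamma_1\leq\Gamma$ be the finite-index subgroup corresponding to
$Y_1$, and pull each $c_s$ back to $X$.  Let $W$ be the right-angled
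Coxeter group generated by the hyperplanes of $Y$ and the elements of
$Y^0\times\Lambda$, in which the commuting pairs of distinct
generators are as follows:
\begin{itemize}
\item $J$ and $J'$, if these hyperplanes cross;
\item $J$ and $s$, if $J\in\cU_s$;
\item $(x,\lambda)$ and $(x,\lambda')$, if $\lambda$ and $\lambda'$
  commute in $W_0$;
\item $s=(x,\lambda)$ and $s'=(x',\lambda')$ with $x\neq x'$, if
  $\cT_s\cap\cU_{s'}\neq\emptyset$.
\end{itemize}
The last condition is symmetric in $s$ and $s'$.  It implies that $s$
and $s'$ commute even when $x=x'$.  For each member of $\cT_s$ is dual
to an edge at $x$, so in that case \eqref{eq:near} gives members of
$\lambda$ and $\lambda'$ within $4r$ of each other.  Note also that
for each $x$, the generators $(x,\lambda)$ span a standard subgroup
isomorphic to $W_0$.

For an edge $e$ of $X$, define
\[\theta(e)=J(e)\prod_s s^{c_s(e)}\in W.\]
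The factors commute by Lemma~\ref{lem:close}(1), so $\theta(e)$ is an
involution.  For $y$ over $x$ and $e,e'\in E_y$, let $\theta(e,e')$ be
the element spelled by a path in $C$ from $p(e)$ to $p(e')$, where
$\lambda$ is read as $(x,\lambda)$.  Given an edge path
$e_1,\ldots,e_k$ in $X$ and directed edges $\epsilon,\epsilon'$
starting at its initial and terminal vertices respectively, form the
product
\begin{equation}\label{eq:word}
  \theta(\epsilon,e_1)\,\theta(e_1)\,\theta(\overline e_1,e_2)\,
  \theta(e_2)\cdots\theta(e_k)\,\theta(\overline e_k,\epsilon').
\end{equation}
For the empty path, take $\theta(\epsilon,\epsilon')$.

\begin{lemma}
  The product~\eqref{eq:word} depends only on $\epsilon$ and
  $\epsilon'$.
\end{lemma}

\begin{proof}
  It is unchanged by inserting a backtrack.  Since $X$ is simply
  connected, it remains to show that the product of the eight terms
  given by the sides and corners of a square is trivial.  Use
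  geodesics in $C$ for the corner terms, and let $J,J'$ be the two
  hyperplanes of $Y$ met by the image of the square.  If a generator
  $s$ occurs in one of the terms, then $\cT_s$ contains $J$ or $J'$,
  and so $\cU_s$ contains both.  Hence all the generators that occur
  commute.  Each of $J$ and $J'$ occurs twice, and each $s$ occurs an
  even number of times by Lemma~\ref{lem:close}(2).
\end{proof}

We may therefore denote the product by $\theta(\epsilon,\epsilon')$.
It is $\Gamma_1$-invariant, and
$\theta(\epsilon,\epsilon')\theta(\epsilon',\epsilon'')
=\theta(\epsilon,\epsilon'')$.  Fixing a vertex $y_0$ and
$\epsilon\in E_{y_0}$, we obtain a homomorphism
\[\Theta:\Gamma_1\rightarrow W,\qquad
\Theta(g)=\theta(\epsilon,g\epsilon).\]

\begin{proof} (Theorem~\ref{thm:general}(3))
  Since $W$ virtually embeds in a right-angled Artin group, it
  suffices to show that $\Theta$ is injective.  Let $g\neq1$.  If $g$
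  fixes $y_0$, then $p(g\epsilon)\neq p(\epsilon)$, and
  $\Theta(g)\neq1$ by Lemma~\ref{lem:thick}(2).

  Otherwise let $e_1,\ldots,e_k$ be a geodesic edge path from $y_0$ to
  $gy_0$, and let $y_l$ be the terminal vertex of $e_l$.  Write
  \eqref{eq:word} as a word, spelling each term
  $\theta(\overline e_l,e_{l+1})$ by a word $u_l$ read along a
  geodesic in $C$.  Each $u_l$ is reduced, by
  Lemma~\ref{lem:thick}(2).  The whole word traces a path in the Davis
  complex of $W$, whose hyperplanes we will call walls.  Each wall is
  labelled by a generator, and crossing walls have distinct commuting
  labels.  Since carriers are connected, we have the following
  principle.
  \begin{itemize}
  \item[$(*)$] If a path begins and ends by crossing a wall $m$, then
    any other wall that it crosses exactly once must cross $m$.
  \end{itemize}
  Let $m_l$ be the wall crossed at the letter $J(e_l)$.  We will show
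  that $m_1,\ldots,m_k$ are distinct.  The path then crosses $m_1$
  exactly once, so it is not closed and $\Theta(g)\neq1$.

  Suppose instead that $m_i=m_j$, where $i<j$ and $j-i$ is minimal.
  Put $J=J(e_i)=J(e_j)$, and let $\omega$ be the subpath from the
  letter $J(e_i)$ to the letter $J(e_j)$ inclusive.  For $i<l<j$, the
  wall $m_l$ is crossed exactly once by $\omega$.  So $J(e_l)$ crosses
  $J$, by~$(*)$.

  Let $H$ be the hyperplane of $X$ dual to $e_i$.  Take the largest
  $l$ with $i\leq l<j$ such that $y_i,\ldots,y_l$ all lie in $\cN(H)$,
  and let $e^*\in E_{y_l}$ be dual to $H$.  Then
  $\overline e_l\sim e^*$.  Since $J(e_{l+1})$ equals or crosses $J$,
  and $Y$ is directly special, there is $h\in\Gamma_{y_l}$ with
  $e_{l+1}\sim he^*$.  We claim that $h\neq1$.  A geodesic crosses $H$
  only once, so $e_{l+1}\neq e^*$.  If $h$ were trivial, then
  $e_{l+1}$ and $e^*$ would form a corner.  This would give
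  $y_{l+1}\in\cN(H)$, and also $J(e_{l+1})\neq J$ so that $l+1<j$,
  contrary to the choice of $l$.

  Put $a=p(e^*)$.  By Lemma~\ref{lem:thick}(3), some hyperplane $\hh$
  separates $a$ from $ha$ and lies in an orbit $\lambda$ with no
  member within $R$ of $a$.  Since $h$ acts as an element of $P_0$, no
  member is within $R$ of $ha$ either.  Let $s=(x,\lambda)$, where $x$
  is the image of $y_l$.  The points $p(\overline e_l)$ and
  $p(e_{l+1})$ are within $r$ of $a$ and $ha$ respectively.  So $\hh$
  separates them, and $s$ occurs in $u_l$.  Moreover,
  by~\eqref{eq:near}, none of $J$, $J(e_l)$ and $J(e_{l+1})$ lies in
  $\cU_s$.  Thus $s$ commutes with none of them, and $s$ does not
  occur in $\theta(e_l)$ or in $\theta(e_{l+1})$.

  Let $m$ be the wall crossed at an occurrence of $s$ in $u_l$.  It
  does not cross $m_i$, so by $(*)$ the path $\omega$ crosses it
  again.  This second crossing is not in the reduced word $u_l$, nor
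  in $\theta(e_l)$ or $\theta(e_{l+1})$.  So between the two crossings
  lies either the letter $J(e_l)$ with $l>i$, or the letter
  $J(e_{l+1})$ with $l+1<j$.  The corresponding wall is crossed just
  once by $\omega$, and hence it crosses $m$ by~$(*)$.  This is a
  contradiction, because its label does not commute with $s$.
\end{proof}

\section{Periodic and closed sets}\label{sec:periodic}

Suppose that $S+n=S$.  The quotient of $X_L^M(S)$ by
$G_L^M(S)\semi n\zz$ is an $n$-fold cover of the Salvetti complex of
$L$, and so it is compact and special.  By (G1),
Theorem~\ref{thm:general} applies to this action, and each vertex
stabilizer is trivial or isomorphic to $\pi(M,L)$.

\begin{proof} (Theorems \ref{thm:special} and~\ref{thm:linear}(1))
  Apply parts (2) and~(3) of Theorem~\ref{thm:general}.  For the `only
  if' in Theorem~\ref{thm:linear}(1), note that $\pi(M,L)$ embeds in
  $G_L^M(S)$ since $S\neq\zz$.
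\end{proof}

\begin{proof} (Theorem~\ref{thm:properties})
  The conditions are necessary by~\cite[thm.~1.2]{lv}.  If $\pi(M,L)$
  is torsion-free then so is $G_L^M(S)$, by~\cite[prop.~1.1]{lv}.  For
  periodic $S$, sufficiency in both parts follows from
  Theorem~\ref{thm:general}(1).

  It remains to consider the case when $\pi(M,L)$ is residually finite
  and $S$ is closed.  We use the reduction of~\cite[thm.~4.1]{lv},
  whose proof is short.  Let $g\neq1$, and let $z\in X_L^M(S)$ be a
  point that is not a vertex, so that $gz\neq z$.  The CAT(0) geodesic
  from $z$ to $gz$ meets finitely many vertices.  As $S$ is closed,
  there is a periodic set $T\supseteq S$ such that none of them has
  height in $T-S$.  By (G2), the image of the geodesic in $X_L^M(T)$
  is a local geodesic, and so its ends are distinct.  Thus $g$
  survives in the residually finite group $G_L^M(T)$.
\end{proof}

\section{An obstruction to linearity}\label{sec:nonper}

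The argument in this section is the $p$-adic method of Skolem, Mahler
and Lech.  Cassels' embedding theorem states that, given finitely many
non-zero elements of a finitely generated field of characteristic
zero, there are infinitely many primes $p$ for which the field embeds
in $\qq_p$ with the given elements mapping to units~\cite{cassels}.

\begin{proof} (Theorem~\ref{thm:linear}(2))
  Since $S$ is not periodic it is non-empty, so by (G3) we may assume
  that $0\in S$.  The group is finitely generated, so Cassels' theorem
  allows us to assume that $G_L^M(S)\leq GL_N(\zz_p)$ for some odd
  prime $p$.  Let $m$ be the order of $GL_N(\ff_p)$.  For each
  generator $a$ and all integers $j,k$, we have
  \[a^{k+mj}=a^k\exp(j\log a^m).\]
  For fixed $k$, the right-hand side is a matrix of power series in
  $j$ that converge on $\zz_p$.  Hence for each edge loop $\gamma$
  there is a matrix $F_{k,\gamma}(t)$ of such series with
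  $\gamma[k+mj]=F_{k,\gamma}(j)$.  By Strassmann's theorem, either
  $F_{k,\gamma}=I$, or $F_{k,\gamma}(j)=I$ for only finitely many $j$.

  Apply this to a loop that does not lift to a loop in $M$.  By (G3),
  each residue class modulo $m$ is either contained in $S$ or meets
  $S$ in a finite set.  So $S$ is the union of a periodic set and a
  finite set.

  As $S$ is not periodic, we may fix $k\in S$ whose class meets $S$ in
  a finite set.  By (G3), $F_{k,\gamma}(0)=I$ for every $\gamma$, and
  $F_{k,\gamma}=I$ if and only if $\gamma$ lifts to a loop in $M$.
  The map $\gamma\mapsto F_{k,\gamma}$ takes concatenation of based
  loops to multiplication.  It therefore induces an embedding of
  $\pi(M,L)$ in the group $I+tM_N(\qq_p[[t]])$.  The images of this
  group modulo the powers of $t$ are torsion-free nilpotent.
\end{proof}

\section{Groups of type $FP$}\label{sec:apps}

If $M$ is the universal cover of $L$ and both complexes are acyclic,
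then every $G_L^M(S)$ is of type $FP$~\cite[thm.~1.3]{ufp}.  A
non-trivial covering of an acyclic complex is never pulled back from a
graph, so these groups lie outside the scope of~\cite[thm.~1.6]{lv}.

\begin{theorem}\label{thm:fp}
  There is a finite flag complex $L$, with universal cover $M$, such
  that for every $S\subseteq\zz$:
  \begin{enumerate}
  \item $G_L^M(S)$ is of type $FP$;
  \item it is residually finite if and only if $S$ is closed;
  \item it virtually embeds in a right-angled Artin group if $S$ is
    periodic, and otherwise it is not linear in characteristic zero.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $L$ be a flag triangulation of the 2-complex of the presentation
  \[\Big\langle\, a,b\,\,:\,\, a\prod_{i=1}^{k}[a^i,b^i],\quad
  b\prod_{i=k+1}^{2k}[b^i,a^i]\,\Big\rangle.\]
  A piece involves a bounded number of syllables and so has length
  $O(k)$, while the relators have length at least $2k^2$.  So for
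  large $k$ the presentation satisfies $C'(1/6)$.  The matrix of
  exponent sums is the identity, so $L$ is acyclic and neither relator
  is a proper power.  By small cancellation theory, $L$ is aspherical
  and $\pi_1(L)$ is non-trivial.  This gives~(1).

  The group $\pi_1(L)$ is hyperbolic and acts properly and cocompactly
  on a CAT(0) cube complex~\cite{wise}.  By Agol's theorem it is
  virtually special~\cite{agol}, and in particular it is residually
  finite.  Being perfect, it is not residually nilpotent.  Now apply
  Theorems \ref{thm:properties} and~\ref{thm:linear}.
\end{proof}

\begin{corollary}
  There are $2^{\aleph_0}$ isomorphism types of residually finite
  groups of type $FP$, and some of these groups have insoluble word
  problem.
\end{corollary}

\begin{proof}
  For a set $I$ of positive integers, put
  $S_I=\{0\}\cup\{i!:i\in I\}$.  This set is closed, because $i!$
  tends to~$0$ in the profinite topology.  Take $L$ and $M$ as in
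  Theorem~\ref{thm:fp}, and an essential edge loop $\gamma$ in $L$.
  By (G3), $S_I$ is the set of $k$ such that $\gamma[k]=1$ in
  $G_L^M(S_I)$.  So the word problem is insoluble when $I$ is not
  recursive.  The number of isomorphism types is found as
  in~\cite{ufp}: a countable group has only countably many finite
  sequences of elements, and so it is isomorphic to $G_L^M(S_I)$ for
  at most countably many $I$.
\end{proof}

\end{document}
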